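# Degenerate fibers of $\mathbb G_a$-quotient morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the degenerate fibers of quotient morphisms of additive group actions on complex affine threefolds. In any dimension, a one-dimensional fiber component of an $\mathbb A^1$-fibration on a normal affine variety is an affine line which meets no other component. This answers a question of Gurjar, Masuda and Miyanishi. The two-dimensional components are exactly the $\mathbb A^1$-uniruled affine surfaces, all of which occur in equivariant extensions of $\mathrm{SL}_2$. This answers a question of Dubouloz, Hedén and Kishimoto. We also extend Fieseler's normal forms to unibranch degenerations over bases of any dimension, and we characterize the smooth surfaces which are quotients of affine threefolds by proper actions.

## Introduction

The quotient morphism of a nontrivial $\mathbb G_a$-action on a complex normal affine surface is an $\mathbb A^1$-fibration over a curve, and two facts govern its degenerations. Every reduced fiber is a disjoint union of affine lines, and the neighborhoods of these lines have normal forms, found by Fieseler [Fi94].

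Two new difficulties appear for threefolds. For the derivation $x\partial_z-2z\partial_y$ on $\mathbb A^3$, the quotient morphism is $(x,xy+z^2)$. Its fiber over the origin is a nonreduced curve of fixed points, so the action gives no reason for such a curve to be smooth. For the derivation $x\partial_u+y\partial_v$ on the cone $\{xv=yu\}$, the fiber over the origin is a surface, on which the limits of general orbits all pass through one point.

Gurjar, Masuda and Miyanishi [GMM12] proved that on a smooth factorial threefold the fibers are disjoint unions of contractible curves, and asked whether these are affine lines. This is confirmed in [GKMR15, §2] for reduced components over $\mathbb A^2$ and for certain quasi-homogeneous actions on $\mathbb A^3$. The general case is left open there. Two-dimensional fibers were investigated by Hedén [He16] and by Dubouloz, Hedén and Kishimoto [DHK17], in the following setting.

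**Definition.** Let $P$ be a $\mathbb G_a$-torsor over $\mathbb A^2\setminus\{o\}$. An *affine $\mathbb G_a$-extension* of $P$ is an affine $\mathbb G_a$-variety $X$ with a surjective invariant morphism $\pi:X\to\mathbb A^2$ which restricts to $P$ over $\mathbb A^2\setminus\{o\}$.

Two classes of extensions are classified in [DHK17]. It is also shown there that, for nontrivial $P$ and smooth $X$, the components of $\pi^{-1}(o)$ are $\mathbb A^1$-uniruled. Whether every $\mathbb A^1$-uniruled surface occurs in an extension is left open.

Our first result, Theorem 2.1, settles the question on curves for all normal affine varieties, with no restriction on the dimension, the singularities or the multiplicities. Theorem 2.2 adds that on a $\mathbb Q$-factorial threefold, distinct limits of general orbits never meet.

Our second result, Theorem 3.1, settles the question on surfaces. For any nontrivial $P$, an affine surface $F$ is a component of $\pi^{-1}(o)$:

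- in some affine extension, if and only if there is a *dominant* morphism $C\times\mathbb A^1\to F$ with $C$ a curve;
- when $F$ is normal, in some normal affine extension, if and only if there is a *birational* one;
- when $F$ is normal, in some $\mathbb Q$-factorial affine extension, if and only if there is one which is an *open immersion*.

Every smooth $\mathbb A^1$-uniruled affine surface occurs in a smooth affine extension.

We then turn to Fieseler's theorem. Over a base of any dimension, Theorem 4.1 gives a normal form near a line along which the degenerate divisor is unibranch. One consequence is that a normal irreducible degeneration of the affine plane is a line bundle over a smooth curve. Finally, [DHK17] found the first proper actions on smooth affine threefolds with quotients that are not quasi-affine. Theorem 5.1 determines all possible smooth quotients.

These results concern fibers, their neighborhoods and quotients. They do not give a global classification of affine $\mathbb G_a$-threefolds.

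Section 1 constructs an equidimensional model of an $\mathbb A^1$-fibration, which is used in Section 2 to study fibers. Section 3 constructs extensions. Sections 4 and 5 treat normal forms and proper actions.

## 1. Preliminaries

**Notation 1.1.** Varieties are integral and defined over $\mathbb C$. Fibers carry their reduced structure unless stated otherwise, and $\mathbb Q$-factorial varieties are assumed normal.

### 1.1. $\mathbb A^1$-fibrations and cylinders

An *$\mathbb A^1$-fibration* is an affine morphism $\pi:X\to S$ whose generic fiber is the affine line over $\mathbb C(S)$. The quotient morphism of a nontrivial $\mathbb G_a$-action on a normal affine threefold is an example.

A *cylinder* is a variety $C\times\mathbb A^1$. A variety is *$\mathbb A^1$-uniruled* if it is dominated by a cylinder of the same dimension, and *$\mathbb A^1$-ruled* if it contains an open cylinder.

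Suppose that a normal affine surface $F$ contains an open cylinder $C\times\mathbb A^1$. Then the projection extends to an $\mathbb A^1$-fibration $F\to\overline C$ over the smooth completion of $C$, and $F$ has only cyclic quotient singularities [Mi81]. After shrinking $C$, the cylinder is the full inverse image of $C$.

### 1.2. Equidimensional models

The use of completions with vanishing $R^1\mathcal O$ is classical; see [GMM21] for background.

**Lemma 1.2.** *Let $\pi:X\to S$ be an $\mathbb A^1$-fibration between normal affine varieties. There exist:*

- *a projective birational morphism $\tau:\tilde S\to S$ with $\tilde S$ smooth;*
- *a projective morphism $\rho:V\to\tilde S$ with $V$ normal, and a section $\Sigma$ of $\rho$;*
- *an open subset $\tilde X\subset V\setminus\Sigma$ and a projective $S$-morphism $\mu:\tilde X\to X$;*

*with the following properties.*

*a) The morphism $\tilde X\to X\times_S\tilde S$ is finite, and $\mu$ is an isomorphism over a dense open subset of $S$.*

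*b) $\rho_*\mathcal O_V=\mathcal O_{\tilde S}$ and $R^1\rho_*\mathcal O_V=0$.*

*c) Every fiber $V_s$ is a connected union of smooth rational curves. Each of these either misses $\tilde X$ or meets it in a copy of $\mathbb A^1$, and no two of them meet inside $\tilde X$.*

*Proof.* Embed $X$ as an open subset of a normal variety $\overline X$ projective over $S$. The generic fiber of $\overline X$ is $\mathbb P^1$. By flattening [RG71] and resolution of singularities, choose $\tau$ so that the strict transform of $\overline X$ is flat over $\tilde S$, and so that $\tilde S$ dominates the closure of the point at infinity. Let $V$ be the normalization of the strict transform and let $\tilde X$ be the inverse image of $X$. The point at infinity extends to a section $\Sigma$, all fibers of $\rho$ are curves, and a) holds.

The first equality in b) follows from the normality of $\tilde S$. Choose a smooth $V^+$ with projective birational morphisms onto $V$ and $\tilde S\times\mathbb P^1$. The first higher direct image of $\mathcal O_{V^+}$ on $\tilde S$ vanishes, and by the Leray spectral sequence it contains $R^1\rho_*\mathcal O_V$.

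Since $R^2\rho_*$ vanishes on coherent sheaves, $H^1(Z,\mathcal O_Z)=0$ for every closed subscheme $Z$ of a fiber. So $V_s$ is a connected union of smooth rational curves without cycles.

We claim that $N=V_s\setminus\tilde X$ is connected. Take a smooth affine curve $\Delta\subset\tilde S$ through $s$ which meets the open set where $\tilde X=V\setminus\Sigma$ is a trivial bundle. As $\Delta$ is a local complete intersection, all components of $T=\rho^{-1}(\Delta)$ have dimension at least two. They therefore dominate $\Delta$, and $T$ is irreducible. A connected component of $N$ missing $\Sigma$ would disconnect the boundary of the affine surface $T\cap\tilde X$ in a completion of $T$. But such a boundary is connected [Ha70, II.6.2], which proves the claim.

Every component of $V_s$ meets $N$, because $V_s\cap\tilde X$ is affine. If a component not contained in $N$ met $N$ twice, or met another component outside $N$, there would be a cycle. This proves c). ∎

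We call the connected components of the fibers of $\tilde X\to\tilde S$ the *lines* of $\tilde X$. They partition $\tilde X$. By a), each is mapped finitely by $\mu$ onto a closed curve in a fiber of $\pi$. Since $X$ is normal, $\mu$ has connected fibers.

**Lemma 1.3.** *Let $T\subset\tilde S$ be closed. Every irreducible component $D$ of $\tilde X\cap\rho^{-1}(T)$ is a union of lines and contains an open cylinder ruled by lines. This applies in particular to every prime divisor of $\tilde X$ which does not dominate $S$.*

*Proof.* The fibers of $\rho|_D$ have dimension one at a general point of $D$, hence at every point by semicontinuity. So they are unions of lines. As the characteristic is zero, the generic fiber is then a form of $\mathbb A^1$ over a finite extension of the function field of $\overline{\rho(D)}$. Such forms are trivial, and we obtain the cylinder by spreading out. ∎

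## 2. Irreducible components of degenerate fibers

### 2.1. Components of dimension one

**Theorem 2.1.** *Let $\pi:X\to S$ be an $\mathbb A^1$-fibration with $X$ normal. Every one-dimensional irreducible component $\Lambda$ of a fiber $\pi^{-1}(o)$ is a connected component of this fiber and is isomorphic to $\mathbb A^1$.*

*Proof.* We may assume that $S$ is affine and normal, and use Lemma 1.2.

Let $X'$ be the union of the other components of the fiber, and let $D$ be an irreducible component of $\mu^{-1}(\pi^{-1}(o))$. It is a union of lines by Lemma 1.3. If $\mu(D)\not\subset X'$, all its lines map onto $\Lambda$. If $\mu(D)\subset X'$, none does. Two components which meet share a line, so components of different kinds are disjoint. Since $\mu$ is proper and surjective with connected fibers, $\Lambda$ is a connected component of $\pi^{-1}(o)$.

The normalization of $\Lambda$ is an affine curve dominated by $\mathbb A^1$, hence is $\operatorname{Spec}\mathbb C[\phi]$. It remains to show that $\phi\in\mathcal O_{\Lambda,p}$ for every $p\in\Lambda$. Write $\phi=(a/h)|_\Lambda$, with $a,h\in\mathcal O(X)$ and $h|_\Lambda\neq0$. We may assume $h(p)=0$. We will remove the pole of $a/h$ near $p$ without changing its restriction to $\Lambda$.

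The point $p$ is isolated in its fiber for $\operatorname{div}(h)\to S$. After replacing $S$ by a connected affine étale neighborhood of $o$, we therefore have
$$\operatorname{div}(h)=H_0\sqcup H_1,$$
where $H_0$ is finite over $S$ and has $p$ as its only point over $o$ [EGA, 18.12.1]. Choose the model of Lemma 1.2 after this replacement. The Cartier divisor $\tilde H=\mu^*H_0$ is proper over $S$. It is thus closed in $V$, and it is disjoint from $\Sigma$.

The polar part of $a/h$ along $\tilde H$ is a section of $\mathcal O_V(\tilde H)/\mathcal O_V$. By Lemma 1.2 b), over every affine open subset of $\tilde S$ it lifts to a section of $\mathcal O_V(\tilde H)$, unique up to a function on the base. The lifts vanishing on $\Sigma$ glue to a global section $\psi$. The function
$$b=a/h-\psi$$
is regular on $\mu^{-1}(X\setminus H_1)$. Since $X$ is normal, $b\in\mathcal O_{X,p}$.

Let $V_s$ be a fiber containing a line which maps onto $\Lambda$, and let $R\simeq\mathbb P^1$ be any component of $V_s$. If $R$ misses $\tilde H$, then $\psi|_R$ is regular. If $R$ meets $\tilde H$, the image of the line $R\cap\tilde X$ passes through $p$, hence equals $\Lambda$. The pullback of $\phi$ is regular on this line. So $\psi|_R=\phi-b$ is regular at the points of $R\cap\tilde H$, and hence on all of $R$.

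Thus $\psi$ is constant on every component of $V_s$. These components meet only outside $\tilde X$, where $\psi$ is regular, so the constants agree. They are zero because $\psi|_\Sigma=0$. Hence $b|_\Lambda=\phi$. ∎

For extensions of the trivial torsor, the isolation of the one-dimensional component was observed in [He16, Theorem 1].

### 2.2. Components of codimension one

**Theorem 2.2.** *Let $\pi:X\to S$ be an $\mathbb A^1$-fibration between normal affine varieties, and let $F\subset X$ be a prime divisor which does not dominate $S$.*

*a) There is a birational morphism from a cylinder to $F$.*

*b) If $X$ is $\mathbb Q$-factorial, then $F$ is $\mathbb A^1$-ruled.*

*c) If $X$ is a $\mathbb Q$-factorial threefold, the images of the lines of $\tilde X$ partition $X$. They are isomorphic to $\mathbb A^1$, except possibly for finitely many which lie in non-normal two-dimensional fiber components.*

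*Proof.* Assertion a) is Lemma 1.3 for the strict transform $\tilde F$ of $F$.

If $X$ is $\mathbb Q$-factorial, the exceptional locus of $\mu$ has pure codimension one [KM98, Corollary 2.63]. It does not dominate $S$, so it is a union of lines. A general ruling of the cylinder in $\tilde F$ is therefore disjoint from it. This proves b).

Let $X$ be in addition a threefold. The image of an exceptional prime divisor $D$ is an irreducible curve, and every line of $D$ maps onto it. Let $p\in X$. If $\mu^{-1}(p)$ is a point, only one line meets it. Otherwise each irreducible component of $\mu^{-1}(p)$ lies in some such $D$, so the lines meeting that component have the same image. By connectedness, all lines meeting $\mu^{-1}(p)$ have the same image. This gives the partition.

Apart from the finitely many curves $\mu(D)$, its members are isomorphic images of lines. If $\mu(D)$ is a fiber component, Theorem 2.1 applies. If it lies in a normal two-dimensional component $F$, it misses the general ruling of the cylinder in $F$. It is then a fiber component of $F\to\overline C$, and Theorem 2.1 applies again. ∎

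**Remark 2.3.** The cone $\{xv=yu\}$ shows that c) needs $\mathbb Q$-factoriality. For normal fiber components of smooth extensions, b) is stated in [DHK17, Proposition 1.3] as a consequence of $\mathbb A^1$-uniruledness. Example 3.3 shows that uniruledness alone does not imply it.

**Question 2.4.** When $X$ is smooth, can a member of the partition in c) be singular?

## 3. $\mathbb G_a$-extensions with prescribed fiber components

**Theorem 3.1.** *Let $P$ be a nontrivial $\mathbb G_a$-torsor over $\mathbb A^2\setminus\{o\}$ and let $F$ be an affine surface. Say that $F$ occurs in an extension $\pi:X\to\mathbb A^2$ if it is isomorphic to an irreducible component of $\pi^{-1}(o)$.*

*a) $F$ occurs in an affine extension of $P$ if and only if it is $\mathbb A^1$-uniruled.*

*b) If $F$ is normal, it occurs in a normal affine extension of $P$ if and only if it receives a birational morphism from a cylinder.*

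*c) If $F$ is normal, it occurs in a $\mathbb Q$-factorial affine extension of $P$ if and only if it is $\mathbb A^1$-ruled. If moreover $F$ is smooth, this extension can be chosen smooth.*

The conditions are necessary by Theorem 2.2, applied to the normalization of $X$. To prove sufficiency, we encode $F$ in a graded ring, deform this ring, and glue the resulting threefold to $P$.

### 3.1. A graded ring attached to $F$

Fix a morphism $C\times\mathbb A^1\to F$ which is dominant, birational or an open immersion, according to the case. Let $w$ be the coordinate on $\mathbb A^1$. We may shrink $C$ freely.

Choose a plane model of $C$ whose equation is monic in a variable $z$. Homogenize it to $f(a_0,a_1,z)$, where $\deg a_i=1$ and $\deg z$ is large enough for $f$ to remain monic. Let $q(a_0,a_1)$ be a product of distinct linear forms, including $a_0$ and all factors of the discriminant of $f$. Put $y=q^jw$ for some $j\ge1$, and
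$$R'=\mathbb C[a_0,a_1,z,y]/(f).$$
This domain is positively graded. After enlarging $q$ and shrinking $C$, we have
$$R'[q^{-1}]=\mathcal O(C\times\mathbb A^1)[a_0^{\pm1}].$$

We choose a finitely generated graded ring $R$ with
$$R'\subset R\subset R'[q^{-1}],\qquad R_0=\mathcal O(F),$$
as follows.

- In case a), $R$ is generated by $R'$ and $\mathcal O(F)$.
- In case b), $R$ is the normalization of that ring. Its degree zero part lies in $\mathbb C(F)$ and is integral over $\mathcal O(F)$, so it equals $\mathcal O(F)$.
- In case c), $R=\bigoplus_{n\in\mathbb Z}H^0(F,\mathcal L^n)$, where $\mathcal L$ is the pullback of $\mathcal O(1)$ by $F\to\overline C\to\mathbb P^1$. The required inclusions hold for small $C$ and large $j$. Here $\operatorname{Spec}R$ is a $\mathbb G_m$-torsor over $F$, and $(a_0,a_1)R=R$.

Write $R=R'[p_1/q^k,\dots,p_N/q^k]$, with $k\ge1$ and homogeneous $p_i\in\mathbb C[a_0,a_1,z,y]$. This presents $R$ as an affine modification in the sense of [KZ99].

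### 3.2. Deformation

For a large integer $m$, define the domains
$$B'=\mathbb C[a_0,a_1,z,y,x]/(f-xq^my),\qquad B=B'[p_1/q^k,\dots,p_N/q^k].$$
They are graded by setting $\deg x=-e$, where $e=m\deg q+\deg y-\deg f$. We may assume $e>\deg q$.

**Lemma 3.2.** *For large $m$, the $q$-adic completions of $B$ and $R[x]$ are isomorphic over $\mathbb C[a_0,a_1,x]$. Moreover, $B/xB\simeq R$ as graded rings.*

*Proof.* Let $M$ be the $q$-adic completion of $\mathbb C[a_0,a_1,x,y]$. The completions of $B'$ and $R'[x]$ are
$$M[z]/(f-xq^my)\qquad\text{and}\qquad M[z]/(f).$$
In the second ring, $\partial f/\partial z$ divides some power $q^c$. If $m\ge2c+k$, Hensel's lemma [Ei95, Theorem 7.3] gives an element $z'\equiv z\pmod{q^k}$ of this ring with $f(z')=xq^my$.

The substitution $z\mapsto z'$ defines a homomorphism between these two finite free $M$-algebras. It is the identity modulo $q^k$. It is therefore an isomorphism, and it matches the two ideals $(q^k,p_1,\dots,p_N)$. Affine modifications commute with flat base change, in particular with passage to these completions. So we obtain compatible isomorphisms $B/q^nB\simeq R[x]/q^nR[x]$ for all $n$.

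Setting $x=0$ gives a graded surjection $B/xB\to R$ whose kernel is killed by a power of $q$. This kernel injects into the completion of $B/xB$. That completion is isomorphic to the completion of $R$, which has no $q$-torsion. Hence the kernel is zero. ∎

Let $Y=\operatorname{Spec}B_0$. By Lemma 3.2, the ideal $xB\cap B_0$ defines a copy of $F$ in $Y$.

The ring $B[q^{-1}]$ is regular, because the discriminant of $f$ is invertible in it. Along $q=0$, the completed local rings of $B$ are those of $R[x]$. So $B$ and $Y$ are normal in cases b) and c).

In case c), Lemma 3.2 also gives $(a_0,a_1)B=B$, since $q\in(a_0,a_1)$. Thus $\operatorname{Spec}B\to Y$ is a Zariski locally trivial $\mathbb G_m$-torsor. As $F$ has quotient singularities, so does $\operatorname{Spec}B$, and $Y$ is $\mathbb Q$-factorial. If $F$ is smooth, so is $Y$.

Choose a form $q'$ of degree $e-1$ with the same zeros as $q$. Then $\lambda=xq'$ has degree $-1$, and
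$$s_0=\lambda a_0,\qquad s_1=\lambda a_1,\qquad \zeta=\lambda^{\deg z}z,\qquad g=q(s_0,s_1)$$
belong to $B_0$. Inverting $g$ amounts to inverting $xq$, which eliminates $y$. Using $a_i=s_i/\lambda$ and $x=\lambda^e/q'(s_0,s_1)$, we get
$$B_0[g^{-1}]=\mathbb C[s_0,s_1,g^{-1}][\zeta].$$
Moreover $g$ divides a power of each $s_i$. So $(s_0,s_1):Y\to\mathbb A^2$ is a trivial $\mathbb A^1$-bundle over $\mathbb A^2_g$, and it maps the divisor $\{g=0\}$ to $o$. Since $g\in xB$, the surface $F$ is a component of this divisor.

### 3.3. Gluing

The last step follows the gluing construction of Danielewski and Fieseler, see [Fi94]. The variety $P$ is affine [DF14, Proposition 1.2]. Write $P_g=\mathbb A^2_g\times\mathbb G_a$, with fiber coordinate $t$.

Choose $n\ge0$ such that $g^n\partial_\zeta$ preserves $B_0$. Then choose $l>n$ such that $u=g^lt$ lies in $g\,\mathcal O(P)$. Let $X$ be obtained by gluing $P$ and $Y$ along $P_g\simeq Y_g$ by
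$$t=g^{-n}\zeta+g^{-l}.$$
Since $\partial_t=g^n\partial_\zeta$, the action on $P$ extends to $X$. On $Y$ we have $u=1+g^{l-n}\zeta$. So $u$ is regular on $X$, and
$$X_u=Y_u,\qquad X_{u-1}=P_{u-1}.$$
Both open sets are affine, and $u$ and $u-1$ generate the unit ideal. Hence $X$ is affine.

Thus $X$ is an affine extension of $P$ whose fiber over $o$ is $Y\setminus Y_g$, and its singularities are those of $Y$. This proves Theorem 3.1. ∎

### 3.4. Examples

For smooth affine surfaces, $\mathbb A^1$-uniruledness implies $\mathbb A^1$-ruledness [MS80]. So every smooth $\mathbb A^1$-uniruled affine surface occurs in a smooth affine extension of $\mathrm{SL}_2$.

**Example 3.3.** The lines through the vertex of the normal surface $F=\{u^3+v^3+w^3=0\}$ give a birational morphism from a cylinder to $F$. The vertex is not a quotient singularity, so $F$ is not $\mathbb A^1$-ruled. Hence $F$ occurs in a normal affine extension of $\mathrm{SL}_2$, but in no smooth one.

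**Example 3.4.** Additional fiber components cannot always be avoided. Suppose that a smooth surface $F$ is the whole fiber of a smooth affine extension $X$ of $\mathrm{SL}_2$. Since $H_4(X,\mathbb Z)=0$, the Gysin sequence embeds $H_2(F,\mathbb Z)$ in $H_3(\mathrm{SL}_2,\mathbb Z)=\mathbb Z$. The surface $\{uv=w^3-1\}$ has second Betti number two. In smooth affine extensions of $\mathrm{SL}_2$, it therefore occurs as a component but never as the whole fiber.

## 4. Neighborhoods of one-dimensional components

Let $\pi:X\to S$ be an $\mathbb A^1$-fibration between normal varieties, and let $\Lambda$ be a one-dimensional component of $\pi^{-1}(o)$. Let $A$ be the henselization of $\mathcal O_{S,o}$, with fraction field $K$, and put $X_A=X\times_S\operatorname{Spec}A$. We call the degeneration *unibranch along $\Lambda$* if there is a prime element $x\in A$ such that:

i) $X_A\setminus\{x=0\}\simeq\operatorname{Spec}A[x^{-1}][t]$ over $A$;

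ii) exactly one irreducible component $F$ of $\{x=0\}\subset X_A$ contains $\Lambda$.

This is automatic when $S$ is a curve, which is Fieseler's case. It also holds when $S$ is smooth and $\pi$ is an $\mathbb A^1$-bundle off a smooth divisor whose inverse image is normal.

Let $v$ be the valuation along $F$, normalized by $v(x)=1$. Let $X'\subset X_A$ be the complement of the other components of $\{x=0\}$. Being normal and quasi-affine, $X'$ is an open subset of the spectrum of
$$B=\mathcal O(X')=\{b\in A[x^{-1}][t]:v(b)\ge0\}.$$

**Theorem 4.1.** *If the degeneration is unibranch along $\Lambda$, then $X'$ contains $\Lambda$ and the following hold.*

*a) There are monic polynomials $\phi_0,\dots,\phi_r\in A[x^{-1}][t]$ of degrees $1=n_0<\dots<n_r$, each dividing the next, such that $B$ is a free $A$-module with basis*
$$x^{-\lfloor v(\phi^J)\rfloor}\phi^J,\qquad \phi^J=\phi_0^{j_0}\cdots\phi_r^{j_r},$$
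*where $0\le j_i<n_{i+1}/n_i$ for $i<r$ and $j_r\ge0$.*

*b) If $x$ vanishes to order one along $F$, then*
$$B\simeq A[y_0,\dots,y_r]\big/\big(x^{k_i}y_i-f_i(y_0,\dots,y_{i-1}),\ 1\le i\le r\big),$$
*where $k_i\ge1$ and $f_i$ is monic in $y_{i-1}$. In particular $\operatorname{Spec}B/xB=C\times\mathbb A^1$, with $C$ finite and flat over $A/xA$, and $\Lambda$ is the closed fiber of $\operatorname{Spec}B$.*

Over the discrete valuation ring $A_{(x)}$, such bases are given by MacLane's key polynomials [Ma36]. The point is to choose them with no poles on $\operatorname{Spec}A$ other than along $x=0$. For this we use the approximate roots of Abhyankar and Moh [AM73], in the spirit of Sathaye's work on $\mathbb A^2$-fibrations [Sa83].

### 4.1. Conjugate discs

Extend the $x$-adic absolute value to an algebraic closure $\overline K$, and let $G$ be the group of isometric $K$-automorphisms of $\overline K$. A closed disc $D=D(\beta,\sigma)$ defines a multiplicative norm on $\overline K[t]$, with
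$$|t-\alpha|_D=\max(\sigma,|\alpha-\beta|).$$

Fix a disc $D(\beta,\delta)$. For $\sigma\ge\delta$, let $\mathcal D_\sigma$ be the finite set of $G$-conjugates of $D(\beta,\sigma)$, and put
$$n(\sigma)=\#\mathcal D_\sigma,\qquad \|b\|_\sigma=\max_{D\in\mathcal D_\sigma}|b|_D.$$
Call a monic polynomial $g$ *$\sigma$-balanced* if its roots lie in these discs, with equally many in each. By transitivity of $G$, the norm $|g|_D$ is then the same for all $D\in\mathcal D_\sigma$ and depends only on $\sigma$ and $\deg g$. Also, $g$ is $\sigma'$-balanced for all $\sigma'\ge\sigma$.

**Lemma 4.2.** *Let $g$ be $\sigma$-balanced of degree $n=n(\sigma)$, with roots $\beta_1,\dots,\beta_n$.*

*a) If $\sigma'\ge\sigma$ and $\sigma'\le|\beta_i-\beta_j|$ for all $i\ne j$, then $\|b\|_{\sigma'}=\max_j|b(\beta_j)|$ whenever $\deg b<n$.*

*b) If all $b_i$ have degree less than $n$, then $\|\sum b_ig^i\|_\sigma=\max_i\|b_i\|_\sigma\|g\|_\sigma^i$.*

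*c) If $A[x^{-1}][t]$ contains a nonconstant $\sigma$-balanced polynomial $h$, it contains one of degree $n$.*

*Proof.* a) We have $\|g\|_{\sigma'}=\sigma'|g'(\beta_j)|$, and $|t-\beta_j|_D\ge\sigma'$ for all $D\in\mathcal D_{\sigma'}$. So the Lagrange polynomials $g/((t-\beta_j)g'(\beta_j))$ have norm at most one. Interpolation gives one inequality, and the other is clear.

b) Put $b=\sum b_ig^i$. By a), $\|b_0\|_\sigma=\max_j|b(\beta_j)|\le\|b\|_\sigma$. Multiplication by $g$ multiplies all norms by $\|g\|_\sigma$, so we conclude by induction applied to $(b-b_0)/g$.

c) Let $d=\deg h/n$. The approximate $d$-th root of $h$ is the unique monic $\phi$ with $\deg(h-\phi^d)<(d-1)n$. Its coefficients are polynomials over $\mathbb Q$ in those of $h$, so they lie in $A[x^{-1}]$. It is obtained from $g$ by finitely many Tschirnhausen transformations [AM73]
$$g\longmapsto g+b_{d-1}/d,\qquad\text{where } h=g^d+\sum_{i<d}b_ig^i,\quad \deg b_i<n.$$
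It suffices to check that these preserve balancedness.

Take $\sigma'>\sigma$ with $n(\sigma')=n$. Pair the roots of $h$ with those of $g^d$ lying in the same disc of $\mathcal D_\sigma$. This gives $\|h-g^d\|_{\sigma'}<\|g\|_{\sigma'}^d$, so $\|b_{d-1}\|_{\sigma'}<\|g\|_{\sigma'}$ by b). Since $|d|=1$, the ultrametric Rouché theorem shows that $g+b_{d-1}/d$ has one root in each disc of $\mathcal D_{\sigma'}$. Now let $\sigma'$ decrease to $\sigma$. ∎

### 4.2. Proof of Theorem 4.1

Let $p\in\Lambda$ be a closed point. A component of $\{x=0\}$ through $p$ has dimension $\dim A$ there. Its closed fiber is thus positive-dimensional at $p$, and contains $\Lambda$ by Theorem 2.1. Hence $\Lambda\subset X'$.

The same count shows that $F$ dominates $\operatorname{Spec}A/xA$ with relative dimension one. So $v$ is a residually transcendental extension of the $x$-adic valuation. Every such extension is induced by a disc $D(\beta,\delta)$ [APZ88]. Thus $\|b\|_\delta=|x|^{v(b)}$ on $K[t]$.

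*A balanced polynomial.* Take a function on $X_A$ which vanishes at $p$ but not on $\Lambda$, and an irreducible component $H$ of its zero set through $p$. Since $A$ is henselian, $H$ is local and finite over $A$. It lies in $X'$ and, by dimension, dominates $\operatorname{Spec}A$. The minimal polynomial $h$ of $t|_H$ has coefficients in the normal ring $A[x^{-1}]$. For every root $\alpha$ of $h$ and every $b\in B$, the element $b(\alpha)$ is integral over $A$. Hence $|b(\alpha)|\le1$.

Suppose that $\alpha$ lies in no disc of $\mathcal D_\delta$. There is a nonconstant $\delta$-balanced $g\in K[t]$: approximate the polynomial whose roots are the $G$-conjugates of $\beta$, using that $K$ is dense in $\overline K^G$. Let $\sigma>\delta$ be the distance from $\alpha$ to the nearest root of $g$. Then
$$|g(\alpha)|=\|g\|_\sigma>\|g\|_\delta.$$
For suitable $m\ge1$ and $c\in K$, the polynomial $cg^m$ lies in $B$ and has valuation zero. This contradicts $|cg^m(\alpha)|\le1$. So all roots of $h$ lie in the discs. Since $h$ is $G$-invariant, it is $\delta$-balanced.

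*The basis.* Let $1=n_0<\dots<n_r$ be the values of $n(\sigma)$. Each divides the next. Let $\sigma_i$ be the least $\sigma\ge\delta$ with $n(\sigma)=n_i$, so that $\sigma_r=\delta$. By Lemma 4.2 c), there is a $\sigma_i$-balanced $\phi_i\in A[x^{-1}][t]$ of degree $n_i$.

Distinct discs of $\mathcal D_{\sigma_i}$ are at distance at least $\sigma_{i-1}$. By Lemma 4.2 a), the norms $\|\cdot\|_{\sigma_{i-1}},\dots,\|\cdot\|_{\sigma_r}$ therefore agree in degrees less than $n_i$. Applying Lemma 4.2 b) successively to $\phi_r,\dots,\phi_0$, we get
$$v\Big(\sum c_J\phi^J\Big)=\min_J\big(v(c_J)+v(\phi^J)\big),\qquad c_J\in K.$$
The $\phi^J$ are monic, and there is exactly one of each degree. So they form a basis of $A[x^{-1}][t]$ over $A[x^{-1}]$, and a) follows.

*The equations.* In case b), $v$ takes integer values. Put $y_i=x^{-v(\phi_i)}\phi_i$ and $d_i=n_i/n_{i-1}$. Expanding $y_{i-1}^{d_i}$ in the basis gives a relation $x^{k_i}y_i=f_i$, with $k_i=v(\phi_i)-d_iv(\phi_{i-1})$. This integer is positive because
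$$\|\phi_i\|_\delta<\|\phi_i\|_{\sigma_{i-1}}=\|\phi_{i-1}\|_\delta^{d_i}.$$

Give $y_i$ the weight $n_i$. The $i$-th relation replaces $y_{i-1}^{d_i}$ by $x^{k_i}y_i$ plus monomials of smaller weight. So these relations reduce every monomial to a combination of basis monomials, and they present $B$.

Finally, $xB=\{v>0\}$ is prime, so $C$ is integral. Being finite over a henselian ring, it is local. The closed fiber of $\operatorname{Spec}B$ is thus an affine line. It contains $\Lambda\simeq\mathbb A^1$ as an open subset, hence equals $\Lambda$. ∎

### 4.3. Degenerations of the affine plane

**Corollary 4.3.** *Let $X$ be a normal affine threefold and let $x:X\to\mathbb A^1$ have generic fiber $\mathbb A^2_{\mathbb C(x)}$. If the scheme-theoretic fiber $F=x^{-1}(0)$ is a normal variety, then it is a line bundle over a smooth affine curve.*

*Proof.* Shrink the base so that $X\setminus F$ is a trivial bundle with coordinates $a,t$, where $a$ is regular on $X$. As long as $a|_F$ is a constant $c$, replace $a$ by $(a-c)/x$. This process stops. Otherwise the valuation of $F$ would have residue field $\mathbb C$ on $\mathbb C(x,a)$, whereas its residue field on $\mathbb C(x,a,t)$ has transcendence degree two.

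Now $(x,a)$ is an $\mathbb A^1$-fibration with one-dimensional fibers, and Theorem 4.1 b) applies along each fiber component in $F$. Over the henselization of any point of the $a$-line, each component of $F$ meeting the closed fiber is therefore a neighborhood of the closed fiber in some $C\times\mathbb A^1$. The normality of $F$ forces $C$ to be regular.

So $a|_F$ factors through a smooth $\mathbb A^1$-fibration with irreducible fibers, onto a curve quasi-finite over $\mathbb A^1$. Such a fibration is an $\mathbb A^1$-bundle. Its base is affine, so it is a line bundle. ∎

## 5. Geometric quotients of proper actions

A proper $\mathbb G_a$-action on a smooth affine threefold makes it a $\mathbb G_a$-torsor over a smooth separated surface. Conversely, the action on such a torsor is proper. We follow the strategy of [DHK17, Theorem 3.8], which first builds an affine torsor under a line bundle and then modifies it. Here the affineness comes from ampleness.

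**Theorem 5.1.** *A smooth surface $Y$ is the geometric quotient of a proper $\mathbb G_a$-action on an affine threefold if and only if $Y$ contains no complete curve and carries two algebraically independent regular functions.*

*Proof.* The invariants of a nontrivial $\mathbb G_a$-action on an affine variety of dimension $d$ have transcendence degree $d-1$. Applying this to the threefold, and to the inverse images of closed curves in $Y$, proves necessity.

Conversely, two independent functions give a generically finite morphism $Y\to\mathbb A^2$. Let $S$ be the normalization of $\mathbb A^2$ in $\mathbb C(Y)$. Extend $Y\to S$ to a projective birational morphism $\tau:\overline Y\to S$, with $\overline Y$ smooth and $\overline Y\setminus Y$ a divisor. Let $E_i$ be the exceptional curves of $\tau$, with normalizations $E_i^\nu$. By negative definiteness, there is an effective exceptional divisor $D$ with $D\cdot E_i\le-2$ for all $i$. Put $L=\mathcal O(D)$.

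Since $S$ is affine and the fibers of $\tau$ have dimension at most one, the maps
$$H^1(\overline Y,L)\longrightarrow H^1(E_i^\nu,L)\ne0$$
are surjective. A general class therefore defines an extension
$$0\to\mathcal O_{\overline Y}\to\mathcal E\to L^{-1}\to0$$
which splits on no $E_i^\nu$.

On $E_i^\nu$, the bundle $\mathcal E$ has positive degree. A line bundle quotient of nonpositive degree would receive a nonzero map from $\mathcal O$, and so would split the extension. All nonzero quotients thus have positive degree, and $\mathcal E$ is ample on $E_i^\nu$ [Ha71, Theorem 2.4]. Hence $\mathcal E$ is ample relative to $S$, and
$$W=\mathbb P(\mathcal E)\setminus\mathbb P(L^{-1})$$
is an $L$-torsor with affine total space. Its restriction $W|_Y$ is also affine, being the complement of a Cartier divisor.

As $Y$ contains no complete curve, the scheme $D\cap Y$ is affine. So $H^1(Y,\mathcal O_Y)\to H^1(Y,L)$ is surjective. A lift of the class of $W|_Y$ gives a $\mathbb G_a$-torsor $X\to Y$ with a $Y$-morphism $X\to W|_Y$. This morphism is affine, since both schemes are affine over $Y$. Hence $X$ is affine. ∎
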